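\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\tits}{\partial_T}
\newcommand{\geo}{\partial_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{conj}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}
\title{Diameter rigidity for Euclidean polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballmann and Buyalo conjectured that a locally compact, geodesically complete CAT(0) space of Tits diameter $\pi$ is a symmetric space, a Euclidean building or a product, as soon as its isometry group has full limit set. The case of geometric actions was settled recently. We prove the conjecture under its original hypothesis on the group for Euclidean polyhedra of every dimension, provided that one explicit type of link does not occur. The group need not be discrete or cocompact, nor satisfy the duality condition. It can even be replaced by the recurrence of large balls.
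\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
The Tits boundary of a higher rank symmetric space, of a higher rank Euclidean building and of a product has diameter $\pi$. In such a space every complete geodesic bounds a flat half-plane. Ballmann and Buyalo \cite{BBu} predicted that very little symmetry should suffice for the converse. We state their conjecture in the form used in \cite{St}.

\begin{conj}[Diameter Rigidity]
Let $X$ be a locally compact, geodesically complete CAT(0) space with $\operatorname{diam}\tits X=\pi$. If some group of isometries has limit set $\geo X$, then $X$ is a symmetric space or a Euclidean building of rank at least $2$, or a non-trivial product.
\end{conj}

Cavallucci, Lytchak and Stadler \cite{CLS} have proved this for geometric actions. A full limit set is a much weaker hypothesis. The quotient may be non-compact, the group may fix a point at infinity, and generic geodesics need not be recurrent. We treat this case for \emph{Euclidean polyhedra}, that is, complete, locally finite, finite-dimensional complexes of compact convex Euclidean polytopes.

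Call the link of a cell \emph{exceptional} if it is obtained from two or more spherical suspensions by identifying one pole of each to a single point. The basic example is a wedge of two circles of length $2\pi$. An exceptional link is connected and has a cut point. In particular, polyhedral manifolds and normal pseudomanifolds have no exceptional links.

\begin{introthm}\label{A}
Let $X$ be a geodesically complete CAT(0) Euclidean polyhedron without exceptional links, with $\operatorname{diam}\tits X=\pi$. If some group of isometries has limit set $\geo X$, then $X$ is a Euclidean building of rank at least $2$ or a non-trivial product.
\end{introthm}

We allow infinitely many shapes of cells, and maximal cells of different dimensions. The proof uses no global isometry. Call $X$ \emph{recurrent} if there is $o\in X$ such that, for every $R$, the points $x$ with $(B_R(x),x)\cong(B_R(o),o)$ accumulate at every point of $\geo X$. A full limit set implies recurrence. Repetitive complexes, in which every ball reappears with bounded gaps, are recurrent as well.

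\begin{introthm}\label{B}
Let $X$ be a recurrent, geodesically complete CAT(0) Euclidean polyhedron without exceptional links. If every complete geodesic bounds a flat half-plane, then $X$ is a Euclidean building of rank at least $2$ or a non-trivial product.
\end{introthm}

Theorem~\ref{A} follows at once. Recurrence cannot be dropped, as the cones over the hemispherexes of Ballmann and Brin \cite{BBr99} show.

\subsection{Strategy and predecessors}
Rank rigidity for manifolds of finite volume is due to Ballmann \cite{Ba} and Burns--Spatzier \cite{BS}. It was extended to the duality condition by Eberlein--Heber \cite{EH} and to homogeneous manifolds by Heber \cite{He}. Before \cite{CLS}, the singular cases known included polyhedra of dimension $2$ and $3$ \cite{BBr95,BBr00}, cube complexes \cite{CS}, and spaces of rank $2$ \cite{St}.

We do not use dynamics at infinity. First we show that every geodesic lies in a $k$-flat, where $k\geq2$ is the minimal rank of a segment. This is a polyhedral counterpart of the integration of parallel Jacobi fields in \cite{BBE}. Its proof is modelled on the classical fact that the rulings of a degenerate convex function cannot end.

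If $k=\dim X$, then $X$ is a building. Otherwise some segment of rank $k$ leaves a face of codimension at least $2$. That face marks a hyperplane $W$ in every flat through the segment. By splicing flats, and by rotating the segment about the face, we show that these flats branch only along hyperplanes parallel or orthogonal to $W$. The essential tool here is the orthogonality of intersecting parallel sets, which we take from Stadler \cite[Sections 4 and 6]{St}. The two kinds of branching generate a product containing an open cone of rays. By recurrence, $X$ is a limit of such products.

\subsection{Open questions}
We do not prove the conjecture for spaces which are not polyhedral. We expect the hypothesis on links to be unnecessary, but have not removed it. It enters only through Lemma~\ref{link}.

\subsection{Organization}
Section~2 fixes notation. Flats are constructed in Section~3 and spliced in Section~4. Section~5 determines how they branch, and Section~6 shows that there is enough branching. The splitting is obtained in Section~7.

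\section{Preliminaries}
Our general reference is \cite{BH}. Throughout, $X$ is a geodesically complete CAT(0) Euclidean polyhedron of dimension $n$ in which every complete geodesic bounds a flat half-plane.

\subsection{Polyhedra}
Cells are open. They are convex in $X$, and a geodesic cannot branch while it runs in a cell. A point is \emph{regular} if its cell is maximal. A small ball about a point $x$ of a cell $S$ is isometric to a ball in the tangent cone $T_xX=TS\times C(\Lambda_S)$, where $\Lambda_S$ is the link. We write $u=(u_T,u_N)$ accordingly, and put $\ip uv=|u||v|\cos\angle(u,v)$. In a link, every non-constant geodesic of length less than $\pi$ continues to an antipode of its initial point.

The distance function is semialgebraic on products of cells. Hence so are the sets and maps defined from it by first order formulas on bounded sets. A semialgebraic set has interior points or is null and nowhere dense. A semialgebraic map is smooth and of locally constant rank on a dense open set \cite{BCR}.

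An \emph{open family} is a non-empty open set of segments $[p,q]$ with $p$ and $q$ in two fixed maximal cells. A \emph{forward extension} of $[p,q]$ is a segment $[p,x]$ containing $q$. Backward extensions are defined likewise. Recurrence will be used only in the following form, which is immediate from the definition of the cone topology.
\begin{itemize}
\item[(R)] If $[p,q]$ belongs to an open family and $R>0$, there is a copy of $B_R(o)$ such that, for all its points $x$, the segment $[p,x]$ is a forward extension of a member of the family.
\end{itemize}

\subsection{Flat sets and rank}
A \emph{flat set} is a subset isometric to a convex subset of a Euclidean space. If $A$ is a flat set and $x\in X$, then $\varphi_x=d(x,\cdot)^2-|\cdot|^2$ is convex on $A$. It is affine exactly when the cone from $x$ over $A$ is flat.

The \emph{rank} of a non-degenerate segment is the largest dimension of a flat set containing it. It does not increase under extension. Let $q$ be regular and let $B$ be a small ball about $q$. We denote by $L(x,q)\subset B$ the convex set on which $\varphi_x$ agrees with its tangent plane at $q$. Its dimension is the rank of $[x,q]$. For $x\in\geo X$ we use the Busemann function as $\varphi_x$. The rays from $L(x,q)$ to $x$ then form a flat set.

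\emph{Let $k$ be the least rank of a segment with a regular endpoint.} By hypothesis, $k\geq 2$.

Let $f:\Omega\to X$ be an isometric embedding of an open convex set $\Omega\subset\R^m$. The preimages of cells are relatively open convex sets, called \emph{pieces}. An $m$-flat which contains an open part of the image of an $m$-piece contains all of it. A \emph{cell hyperplane at $y$} is a hyperplane spanned by an $(m-1)$-piece whose closure contains $y$. If the boundary of an open convex set $D\subset\Omega$ misses the $m$-pieces, then $D$ is supported by a cell hyperplane at each boundary point in $\Omega$.

\subsection{Parallel sets}
The parallel set $P(F)$ of a flat $F$ is convex, and is the product of $F$ with a \emph{cross section}. The next lemma is a version of the orthogonality argument in \cite{St}.

\begin{lem}\label{orth}
Let $F_1,F_2$ be flats through $y$ which span a flat $F_0$, and let $u_i\in T_yP(F_i)$. If $\bar u_1$ is the projection of $u_1$ to $T_yP(F_0)$, then $\ip{u_1}{u_2}\leq\ip{\bar u_1}{u_2}$.
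\end{lem}
\begin{proof}
A flat parallel to $F_1$ has bounded, hence constant, distance from $P(F_2)$, so it projects to a parallel flat in $P(F_2)$. Thus the projection to $P(F_2)$ maps $P(F_1)$ into $P(F_1)\cap P(F_2)=P(F_0)$. It follows that $\bar u_1$ is also the projection of $u_1$ to the convex cone $T_yP(F_2)$. This gives the inequality.
\end{proof}

\section{From half-planes to flats}

\begin{lem}\label{MA}
Let $B$ be a ball about $q$ in a maximal cell, and let $x_i\to x\in (X\setminus\bar B)\cup\geo X$. Suppose that for each $i$ the rank of $[x_i,q']$ is at least $m$ for almost all $q'\in B$. If $\dim L(x,q)\leq m$, then $L(x,q)$ is the intersection of $B$ with an $m$-plane.
\end{lem}
\begin{proof}
Let $d=\dim B$. The function $d(x_i,\cdot)$ is the minimum over $s\in\partial B$ of $d(x_i,s)+|s-\cdot|$, so it is locally semiconcave. Hence $\varphi_{x_i}$ is locally $C^{1,1}$. Its Hessian has nullity at least $m$ almost everywhere. So its restriction to almost every $(d-m+1)$-plane has zero Monge--Amp\`ere measure. After normalization $\varphi_{x_i}\to\varphi_x$. By weak continuity, the restriction of $\varphi_x$ to every such plane has zero Monge--Amp\`ere measure. A convex function with this property is the convex envelope of its boundary values, so its contact sets have no extreme points in $B$; see \cite[Chapter 1]{Gu}. If the assertion failed, some $(d-m+1)$-plane would meet $L(x,q)$ in a point, or in a segment with an endpoint in $B$.
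\end{proof}

\begin{prop}\label{flats}
There is an open family of segments of rank $k$. Every geodesic lies in a $k$-flat.
\end{prop}
\begin{proof}
If segments of rank greater than $k$ were dense near a segment of rank $k$ with a regular endpoint, they would have full measure there. This contradicts Lemma~\ref{MA} with $m=k+1$, and proves the first claim.

By local compactness it suffices to prove the second claim for segments, and the set $\mathcal N$ of segments in no $k$-flat is open. Suppose it is non-empty. Let $m\geq k$ be minimal such that $\mathcal N$ contains an open family $\U$ of rank $m$. Extensions of members stay in $\mathcal N$. After extending, we may assume that the dimension $d$ of the cell of $q$ is maximal among all cells whose closure meets a forward extension of a member $[p,q]$ beyond $q$. We assume the same at $p$.

Let $\gamma$ be a complete geodesic extending a member, with endpoints $\xi^\pm$. By Lemma~\ref{MA}, both $L(\xi^-,q)$ and $L(\xi^+,p)$ are $m$-discs. The flat sets swept out by the rays from these discs agree along $[p,q]$, since the rank is $m$. So near $\gamma$ the set $P(\gamma)$ is an open subset of $\R^m$.

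\emph{Choice of $\gamma$.} Call $[p,q]$ \emph{free at $q$} if no forward extension meets a cell of dimension at most $d-2$ beyond $q$, and if the direction at $q$, unfolded along any gallery of $d$-cells, is never tangent to a face. For fixed $p$ this holds for almost all $q$. Indeed, the cone from $p$ over the $(d-2)$-skeleton has Hausdorff dimension at most $d-1$, and the gradient of $d(p,\cdot)^2$ has a Lipschitz inverse. The sets $L(q,p)\times L(p,q)$ form a smooth foliation of an open part of $\U$. We choose $[p,q]$ in a leaf in which almost every segment is free at both ends.

\emph{The set $P(\gamma)$ is flat.} Suppose the closed $R$-neighborhood $A$ of $\gamma$ in $P(\gamma)$ is flat of dimension $m$. Far enough forward, every piece of $A$ of dimension $m$ or $m-1$ is met transversally by an extension of a free segment of our leaf. So there the $m$-pieces lie in $d$-cells, and adjacent ones lie in equal or adjacent $d$-cells. This has two consequences. First, the direction of $\gamma$ is tangent to no face, so every line of $A$ parallel to $\gamma$, including the boundary lines, has regular points arbitrarily far forward. Second, $L(\xi^-,\cdot)$ has dimension $m$ at these points. For two adjacent $d$-cells locally form a Euclidean ball, in which contact sets are convex, so this dimension is the same as on $\gamma$. The same holds backward.

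Since $P(\gamma)$ is locally contained in $L(\xi^-,\cdot)$, a slightly larger neighborhood is locally flat of dimension $m$, hence flat. Therefore $P(\gamma)$ is a closed convex subset of $\R^m$.

\emph{Conclusion.} As $\gamma$ lies in no $k$-flat, $P(\gamma)$ has a boundary line $\gamma_0$. By convexity, $\gamma_0$ lies in no $k$-flat either. So it contains a segment $[p_0,q_0]\in\mathcal N$ with endpoints as in the last step. By Lemma~\ref{MA}, $L(\xi^-,q_0)$ and $L(\xi^+,p_0)$ are full $m$-discs. The flat sets swept out from them share an open part of $P(\gamma)$, so they agree along $[p_0,q_0]$. Thus $\gamma_0$ is interior to $P(\gamma)$, a contradiction.
\end{proof}

A theorem of Kleiner says that a locally compact CAT(0) space of dimension $n$ in which any two points lie in an $n$-flat is a Euclidean building; see \cite{BL}, and \cite{CL} for polyhedra. This proves Theorem~\ref{B} if $k=n$. \emph{From now on $k<n$, the space $X$ is recurrent, and ``flat'' means $k$-flat.}

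\section{Splicing flats}

\subsection{Cores}
\begin{lem}\label{core}
There are an $n$-cell $C$, a face $S$ of $C$ of codimension at least $2$, and an open family of segments of rank $k$ which end in $C$ and enter $C$ through $S$.
\end{lem}
\begin{proof}
By Proposition~\ref{flats} and (R), there is an open family of rank $k$ ending in an $n$-cell. We may assume that its members meet the same sequence of cells. Crossing an $(n-1)$-cell between two $n$-cells does not change the rank. As $k<n$, going backward from the end we reach a face $S$ of codimension at least $2$ of an $n$-cell $C$. Shorten all members by a fixed length so that they end in $C$. After shrinking the family this is a continuous injection, so its image is open by invariance of domain.
\end{proof}

Fix $C$ and $S$. A \emph{core} is a member of any such open family. Shortening a core within $C$ gives a core.

Let $\sigma=[p,q]$ be a core entering $C$ at $z\in S$. Two flats through $\sigma$ agree near $p$ and $q$, because the rank is $k$. By convexity they agree near $\sigma$. Their intersection is a convex, locally polyhedral set. Flats which share an open set are always parametrized by $\R^k$ so that the parametrizations agree on the intersection.

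Let $F$ be a flat through $\sigma$. All segments in $F$ near $\sigma$ meet $S$, so $F\cap S$ spans a hyperplane $W\subset F$. We write $F=W\times\ell$, where $\ell$ is the normal line through $z$. We denote by $r$ the coordinate along $\ell$, with $r(z)=0<r(q)$, and by $a$ its unit gradient.

The vector $a$ at $z$ has the form $a_T+|a_N|\eta_0$, where $\eta_0$ is a unit normal of $S$ pointing into $C$. For a unit normal $\eta$ near $\eta_0$, rotate $q$ about $S$ accordingly. Distances from $S$ are unchanged, so the \emph{rotated core} $\sigma_\eta=[p,q_\eta]$ passes through $z$ as well. The same holds for all nearby segments from $p$. Hence $L(p,q_\eta)$ is the rotated copy of $L(p,q)$. For $\eta\neq\eta_0$, a flat through $\sigma_\eta$ therefore agrees with $F$ near $[p,z)$, and leaves $F$ along $W$ near $z$ in the direction $a_\eta=a_T+|a_N|\eta$.

\subsection{The splicing lemma}
\begin{lem}\label{splice}
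Let $f:\Omega\to X$ and $f':\Omega'\to X$ be isometric embeddings of open convex subsets of $\R^k$ which agree near a point $y$ of a $k$-piece. Let $c\subset\Omega$ and $c'\subset\Omega'$ be half-open segments or rays leaving $y$ in opposite directions. Let $F$ be a flat containing the geodesic $f(c)\cup f'(c')$. Then there are open convex sets $c\subset D\subset\Omega$ and $c'\subset D'\subset\Omega'$ such that:
\begin{enumerate}
\item their boundaries miss the $k$-pieces of $f$ and $f'$, respectively;
\item they coincide on every open set on which $f=f'$;
\item if $f(D)$ or $f'(D')$ contains a segment of rank $k$, then both lie in $F$.
\end{enumerate}
\end{lem}
\begin{proof}
If $F$ contains the image of a neighborhood of $y$, take the interiors of $f^{-1}(F)$ and $f'^{-1}(F)$. Otherwise $F$ has a direction $u$ at $f(y)$ which is not tangent to $f$. The tangent cone splits off $f_*\R^k$. Let $y_\eps$ be the point at distance $\eps$ from $f(y)$ in the direction of the normal component of $u$. Let $D$ be the interior of the set of $x\in\Omega$ with
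\[d(y_\eps,f(x))^2=\eps^2+|x-y|^2\quad\text{for all small }\eps,\]
and define $D'$ likewise. This set is an increasing union of minimum sets of convex functions. So $D$ is convex. It contains $y$, and (2) is clear.

For $x\in c$, the function $\varphi_{f(x)}$ is convex on the Euclidean half-ball spanned by $f_*\R^k$ and $u$. It agrees with its tangent plane along $f_*\R^k$ and along $u$, hence on their convex hull. So $c\subset D$, and similarly $c'\subset D'$.

If $x\in D$, the equation yields a thin flat rectangle along $f([y,x])$, normal to $f$. Along a segment in a $k$-piece, $X$ is locally a product with that segment. So the rectangle continues through any $k$-piece it enters. This proves (1). Finally, every segment in $f(D)$ or $f'(D')$ lies in a flat pyramid of dimension $k+1$ with apex $y_\eps$, so (3) is vacuous.
\end{proof}

\begin{lem}\label{ext}
Let $f:\Omega\to X$ be as above, with $\Omega$ invariant under a linear subspace $V\subset\R^k$. If the image of a segment $s\subset\Omega$ contains a core, then $f(s+V)$ lies in a flat.
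\end{lem}
\begin{proof}
By compactness we may perturb $s$ so that its endpoints lie on no cell hyperplane and its midpoint lies in a $k$-piece. It suffices to treat $K=s+B$, for a closed ball $B\subset V$ about $0$. Move the endpoints of $s$ by $\pm v$, where $v\in V$ is generic and long. The new segment crosses each of the finitely many cell hyperplanes at points of $K$. Apply Lemma~\ref{splice} to it with $f=f'$. None of these hyperplanes can support $D$. So $K\subset D$, and (3) applies.
\end{proof}

\begin{lem}\label{straight}
Let $F$ be a flat through a core $\sigma$, let $F'$ be a flat through $\sigma$ or through a rotated core, and put $K=F\cap F'$.
\begin{enumerate}
\item Suppose $F'\supset\sigma$. For an interior point $y$ of $K$ and a direction $v$, some flat contains $K$, the ray of $F$ from $y$ in direction $v$, and the ray of $F'$ from $y$ in direction $-v$.
\item Let $y$ be interior to a facet of $K$, with $y=z$ in the rotated case. Let $H\subset F$ be the half-space supporting $K$ at $y$. Then some flat contains $H$ and agrees with $F'$ near $y$.
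\end{enumerate}
\end{lem}
\begin{proof}
Take a line in $\R^k$ which meets the interior of $K$ and is parallel to no cell hyperplane of $F$. In the rotated case let it leave $K$ at $z$. Follow it in $F$ up to $K$, and in $F'$ from there on. By Proposition~\ref{flats} this geodesic lies in a flat $F''$. Apply Lemma~\ref{splice}. A cell hyperplane supporting $D$ at an interior point of $K$ would also support $D'$, so the whole line would lie on one side of it. Hence $D$ and $D'$ contain the interior of $K$. In the rotated case $D'$ also meets the piece $F'\cap C$, so it contains that piece and the rotated core. In both cases Lemma~\ref{splice}(3) applies. So $F''$ contains $K$, and agrees with $F'$ near the second ray. Passing to limits gives (1).

For (2), take the line through $y$ and a generic point $x\in H$. Then $F''$ contains $K$ and $x$, and agrees with $F'$ near $y$, hence in a fixed conical ball about $y$. Replace $F'$ by $F''$, repeat for a dense sequence of points $x$, and pass to a limit.
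\end{proof}

In particular, for each $\eta$ near $\eta_0$ there is a flat $F_\eta=W\times\ell_\eta$ through $\sigma_\eta$ which contains the half $\{r\leq0\}$ of $F$. Short initial segments of the rays in the directions $a_\eta$ have a flat convex hull $Y_0\subset\bar C$. It lies in the cross section of $P(W)$, and its span contains the normal space of $S$ in $C$. Thus $P(W)$ contains the flat set $W\times Y_0$.

\section{Walls}
Let $F$ be a flat through a core $\sigma$. A hyperplane $T\subset F$ is a \emph{wall} if some flat through $\sigma$ meets $F$ exactly in a half-space bounded by $T$. We write $\nu$ for the outer unit normal of this half-space. By Lemma~\ref{straight}(2), every facet of an intersection of flats through $\sigma$ spans a wall. Note that $P(F)=F$, since $\sigma$ has rank $k$.

\begin{lem}\label{sign}
Let $T$ be a wall not parallel to $W$, and let $y\in T$. If $u$ is tangent at $y$ both to $P(W)$ and to the cell of $y$, then $\ip u\nu\leq0$.
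\end{lem}
\begin{proof}
Let $\nu'\neq\nu$ be the corresponding normal of the other flat, and let $\mu\in T_yP(T)$ be the midpoint of $\nu$ and $\nu'$. Its projection to $T_yF$ is $c\nu$ with $0\leq c<1$. Both $\nu$ and $\nu'$ are antipodal to $-\nu$, so they have the same component along the cell of $y$. By Lemma~\ref{orth}, $\ip\nu u=\ip\mu u\leq c\ip\nu u$.
\end{proof}

\begin{prop}\label{walls}
Every wall is parallel or orthogonal to $W$.
\end{prop}
\begin{proof}
Suppose that $F=W\times\ell$ and $F'=W'\times\ell'$ meet in a half-space $H\supset\sigma$ whose boundary $T$ is oblique to $W$. On $\{r\leq0\}$ the flats $F_\eta$ and $F'_\eta$ agree exactly on $H$. So their intersection has a facet in $T$, and $T$ is a wall of every $F_\eta$, with the same coordinates.

\emph{Case 1: $\ip\nu a<0$.} Fix a point of $T$ with small $r>0$, and let $y_\eta\in W\times Y_0$ be its image in $F_\eta$. Two distinct points $y_\eta,y_{\eta'}$ lie in the same cell. The chord $u=r|a_N|(\eta'-\eta)$ between them lies in this cell and in $P(W)$. At $y_\eta$ we have
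\[\ip u\nu=r|a_N|^2\,\ip\nu a\,(\ip\eta{\eta'}-1)>0,\]
contrary to Lemma~\ref{sign}.

\emph{Case 2: $\ip\nu a>0$.} We move $F$ into the interior of $W\times Y_0$. Choose $y_1\in W$ interior to $H$ and so close to $T$ that $\ip\nu\cdot$ is larger at $y_1$ than on $\sigma$. The flats $F_\eta$ and $F'_\eta$ agree on $H\cap\{r\leq0\}$ and on a fixed disc about $q_\eta$. So they agree on a ball about $y_1$ which is independent of $\eta$. If $Y_0$ is small, its copies at $y_1$ in $P(W)$ and in $P(W')$ are therefore the same subset of $X$. Fix a small $r_0>0$ and shorten $\sigma$ so that $r(q)=r_0$.

The direction $-a$ defines the same ideal point for $F$ and $F'$. Let $m$ be a relative interior point of $Y_0$ near $r_0a$. Take the ray from its copy at $y_1$ to this ideal point, and translate it along $W$ and along $W'$. We obtain two half-flats $g_m,g'_m:\{r\leq r_0\}\to X$, uniformly close to the parametrizations of $F$ and $F'$. The convex function $d(g_m,g_m')$ vanishes at $y_1+r_0a$. It is bounded exactly in the directions of the cone
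\[E=\{\ip\nu\cdot\leq0\}\cap\{r\leq0\}.\]
So its zero set has recession cone $E$, and contains $\sigma$ by the choice of $y_1$.

For $m$ near $r_0a$ the segment $g_m(\sigma)$ is a core. By Lemma~\ref{ext}, applied to long backward extensions of slightly shortened cores, the two half-flats lie in flats $F_m,F'_m$ through $g_m(\sigma)$. Since $E$ is not a product, $F_m\cap F'_m$ has an oblique facet. Thus $F_m\subset P(W)$ has an oblique wall $T_m$, with normal $\nu_m$. Let $a_m$ be the direction of $F_m$ normal to $W$ at $m$.

Choose $y_m\in T_m\cap(W\times\{m\})$ so that the cell of $y_m$ contains a neighborhood of $y_m$ in this $(k-2)$-plane. By Baire's theorem, one cell $S'$ occurs for a somewhere dense set of $m$. It meets the interior of $W\times Y_0$ in an open part of an affine subspace $A$. By Lemma~\ref{sign} applied to $\pm u$, the subspace $A$ is orthogonal to all these $\nu_m$. So it does not contain the direction of $W$. But it contains a $(k-2)$-plane parallel to $W$, and it projects onto the span of $Y_0$. Hence $A$ is a hyperplane, and the projections of the $a_m$ to the span of $Y_0$ lie on one line.

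This is impossible. The core $g_m(\sigma)$ comes from $S$, so the components of $a_m$ and of $m$ normal to $S$ are positively proportional. The direction of the latter is constant on no somewhere dense set.
\end{proof}

\begin{cor}\label{mix}
Let $F,F'$ be flats through one core, and let $y$ be interior to $F\cap F'$. Let $\rho\subset F$ be a ray from $y$ orthogonal to $W$, and $\rho'\subset F'$ a ray from $y$ parallel to $W$. Then some flat through the core contains $\rho$ and $\rho'$.
\end{cor}
\begin{proof}
Let $b,b'$ be the directions of the rays, and take $F''$ from Lemma~\ref{straight}(1) with $v=b-b'$. By Proposition~\ref{walls}, each of $F''\cap F$ and $F''\cap F'$ is the product of a convex subset of $W$ and an interval. So the first contains $\rho$ and the second contains $\rho'$.
\end{proof}

We shall use that two lines through a point span a flat plane if their four pairs of rays span flat quadrants.

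\begin{lem}\label{Y}
The cross section of $P(\ell)$ through $z$ contains a closed convex set $Y'$ which lies in $S$ near $z$, such that $\ell\times Y'$ contains every flat through $\sigma$ and $\ell$.
\end{lem}
\begin{proof}
Let $Y'$ be the intersection of the cross sections through $z$ of all $P(\ell_\eta)$, where $\ell_{\eta_0}=\ell$. Let $F'=W'\times\ell$ be a flat through $\sigma$. Corollary~\ref{mix}, applied to $F_\eta$ and $F'_\eta$ at $z$, shows that $W'\subset Y'$.

Let $u$ be tangent to $Y'$ at $z$, and suppose $u_N\neq0$. As $u\perp a_\eta$ for all $\eta$, the angle between $u_N$ and $\eta$ is constant on an open subset of a sphere of positive dimension. So it equals $\pi$, and $\ip{u_T}{a_T}=|a_N||u_N|$. The midpoint $\mu$ of two distinct vectors $a_\eta$ then satisfies $\ip u\mu>0$. But $\mu$ is tangent to $P(W)$ and orthogonal to $W$, while $u$ projects into $W$. This contradicts Lemma~\ref{orth}.
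\end{proof}

Put $Q_T=P(W)$ for $T$ parallel to $W$, and $Q_T=P(T)\cap(\ell\times Y')$ for a wall $T$ orthogonal to $W$. Each $Q_T$ is the product of $T$ with a convex set. It contains $F$ and every flat through $\sigma$ which meets $F$ in a half-space bounded by $T$.

\section{There are enough walls}
Let $c\subset F$ be a segment containing the core. Call it \emph{generic} if it meets only pieces of $F$ of dimension $k$ and $k-1$, the latter transversally. For a regular point $x\in c$, let $N_x\subset T_xX$ be the space of vectors orthogonal to $Q_W$, and to $Q_T$ for all walls $T$ transversal to $c$. Everything in this section is stated for the forward end of $c$, and holds equally for the backward end.

\begin{lem}\label{transport}
Let $c$ be generic. At each point of $c$ beyond the core, every geodesic continuation starts in one of the sets $Q_T$ above. If $y$ and $x$ are regular points of $c$, in this order and not before the end of the core, then every $e\in N_x$ is tangent to a thin flat rectangle along $[y,x]$, whose direction at $y$ lies in $N_y$.
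\end{lem}
\begin{proof}
A continuation lies in a flat through the core. If that flat leaves $F$, it does so at an interior point of a facet, and Lemma~\ref{straight}(2) gives the first claim.

Extend the rectangle backward from $x$. On its parallel at distance $s$ from $c$, the distance to $Q_T$ is convex, at most $s$, and equal to $s$ near $x$. So it equals $s$ throughout. It remains to show that the rectangle passes every crossing point $y'$ of a $(k-1)$-piece.

Let $v^\pm$ be the directions of $c$ at $y'$. Let $v_\eps$ be the direction in the rectangle at angle $\eps$ from $v^+$. If the arc $v_\eps$ is the beginning of a geodesic of length $\pi$ to $v^-$, the rectangle continues. If not, the first variation formula gives $\lambda<1$ with $\angle(v_\eps,v^-)\geq\pi-\lambda\eps$ for small $\eps$. Then $v^-$ has an antipode within $\lambda\eps$ of $v_\eps$. By the first claim this antipode is tangent to some $Q_T$. This contradicts the distance just computed.
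\end{proof}

A \emph{product field} on an open set is a field which is locally a constant multiple of $\partial_t$ for a local splitting $\R\times Z$. Germs of product fields at $x$ correspond to vectors in the Euclidean factor of $T_xX$. Such fields continue uniquely, make a constant angle with each geodesic, and flow by local isometries.

\begin{lem}\label{link}
Let $\Lambda$ be a link which is not exceptional. Suppose that every point of $\Lambda$ is within length distance $\pi$ of $u\in\Lambda$. Let $B$ be the open $\pi$-ball about $u$. Then a unit product field $e$ on the open cone over $B$ extends to $C(\Lambda)$.
\end{lem}
\begin{proof}
Call the geodesics of length $\pi$ from $u$ \emph{meridians}. The angle $\theta$ between $e$ and the direction to the ideal point $u$ is constant.

Suppose $\theta\in\{0,\pi\}$. Off the ray $u$, the flow lines are the complete lines in the half-planes over the meridians. Flow lines over the same component of $B\setminus\{u\}$ stay at bounded distance, so they end at the same antipode of $u$. Hence $\Lambda$ is a finite union of suspensions, one for each antipode, which meet only in $u$. Since $\Lambda$ is not exceptional, there is only one, and $e$ extends.

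Now let $0<\theta<\pi$. The flow line $L$ through $u$ is complete. It projects to a geodesic from $e^-$ to $e^+$ in $B$, with $d(u,e^+)=\theta$. Let $Z\subset\Lambda$ be the suspension with poles $e^\pm$. It suffices to show that $Z=\Lambda$.

Along the flow, the norm of a point $y$ and its inner products with $e$ and $u$ evolve as in Euclidean space. So the flow line of $y\in B$ can leave the cone over $B$ only if $e$ is tangent to the half-plane over the meridian of $y$, and this meridian reaches $e^+$ or $e^-$ no later than $y$. Let $B^\pm$ be the sets of these points. Every other point of $B$ is joined to $u$ through points with complete flow lines. These lines are parallel to $L$, so $B\setminus(B^+\cup B^-)\subset Z$.

Let $y\in B^+$. Continue its meridian to an antipode $\hat y$, and slightly further. The points beyond $\hat y$ have distance more than $\pi-\theta$ from $e^+$, so they are not limits of points of $B^+$. As $B$ is dense, $\hat y$ lies in $Z$ or in the closure of $B^-$. In both cases $d(\hat y,e^-)\leq\theta$. Hence $y$ lies on a path of length $\pi$ from $e^+$ to $e^-$. Thus $B^+\subset Z$, and likewise $B^-\subset Z$.
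\end{proof}

\begin{prop}\label{span}
Suppose that $X$ has no exceptional links and does not split off a line. Every open family of segments containing cores has an open family of forward extensions $[p,x]$ such that $N_x=0$ for every flat in which $[p,x]$ is generic.
\end{prop}
\begin{proof}
Suppose we have an open family $\U$ and a fixed non-zero subspace $E$ of the tangent space of its end cell, with $N_q\subset E$ for all members $[p,q]$ and all flats in which they are generic. Initially $E$ is the whole tangent space. We find an extension with smaller $E$. Regard $E$ as a space of product fields, and try to continue it along forward extensions.

Suppose this is always possible. Continuations along nearby segments agree. By (R), every ball $B_R(o)$ carries a unit product field, and hence so does $X$. Its flow lines are parallel lines. So $X$ splits off a line, contrary to our assumption.

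Thus some forward extension has a first point $y$ at which the continuation fails. Among all such points choose one whose cell $S'$ has maximal dimension. Let $\Lambda$ be its link and $u$ the backward direction at $y$. Then $u_N\neq0$ and $E\not\subset TS'$. By abuse of notation, we regard $u_N$ as a point of $\Lambda$.

We claim that some point of $\Lambda$ has length distance more than $\pi$ from $u_N$. The fields of $E$ continue along every geodesic of length less than $\pi$ from $u_N$. Otherwise let $y'\in\Lambda$ be a first point of failure. For small $\eps$, the segment from $p$ to the point $\eps y'$ of the conical neighborhood of $y$ projects near $y$ to nearly the same geodesic. It has a first failure at $\eps y'$, in a cell of larger dimension, which is impossible. So the fields are defined over the open $\pi$-ball about $u_N$. If the claim were false, Lemma~\ref{link}, applied to their normal components, would extend them over $y$.

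Now continue the segment through $y$ into a maximal cell, with normal direction at distance more than $\pi$ from $u_N$. Stop at a point $x$ near $y$. All nearby segments cross $S'$ in the same way, and $E$ continues along them up to the crossing. They form the new open family.

Consider a generic member. By Lemma~\ref{transport}, all continuations at the crossing start in one convex set $Q_T$. If the outgoing normal direction is not isolated in $\Lambda$, these include all its small rotations. If it is isolated, there is a second continuation in another component of $\Lambda$, or one at distance at least $\pi$ from $u_N$ in the component of $u_N$; for otherwise $\Lambda$ consists of two points and nothing fails at $y$. In both cases, convexity shows that the span of $Q_T$ at $x$ contains the normal space of $S'$. So $N_x\subset TS'$. By Lemma~\ref{transport}, $N_x$ is carried backward into $N_q\subset E$. Hence $N_x\subset E\cap TS'$, a fixed proper subspace of $E$.
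\end{proof}

By Lemma~\ref{transport}, the conclusion persists under further extension.

\section{The splitting}
We may assume that $X$ does not split off a line. For a segment containing a core, write its direction as a positive combination of $a$ and a unit vector $w$ parallel to $W$. This is possible on an open family.

First apply Proposition~\ref{span} at the backward end. Shrink the resulting family $\U_0$ so that its members $[p,q_0]$ meet the same cells. They are then generic in every flat containing them. The finitely many cell hyperplanes which they cross depend semialgebraically on the member. Orient their normals $\nu$ forward. After shrinking again, there is $L$ such that, for $b\in\{a,w\}$,
\begin{equation}\label{L}
\begin{gathered}
\text{if }\ip\nu b>0,\text{ the ray from $p$ in direction $b$}\\
\text{crosses the hyperplane before time $L$.}
\end{gathered}
\end{equation}
Now apply Proposition~\ref{span} at the forward end. We obtain an open family $\U$ of segments $[p,q]$. We take them so long that their components along $a$ and $w$ both exceed $3L$. The \emph{initial part} of $[p,q]$ is its initial subsegment in $\U_0$ of a fixed length.

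\subsection{The splitting at the endpoints}
\begin{lem}\label{linear}
After shrinking $\U$, the tangent space of each end cell has an orthogonal decomposition $V_1\oplus V_2$ with the following property. For every flat $W\times\ell$ through a member, and for each endpoint $x$ of that member, $a\in V_1$ and $TW\subset V_2$. Moreover, $P(W)\cap(x+V_1)$ and $P(\ell)\cap(x+V_2)$ have interior points in $x+V_1$ and $x+V_2$, respectively.
\end{lem}
\begin{proof}
We argue at $p$. Let $\mathbf a(p,q)$ and $\mathbf w(p,q)$ be the components along $a$ and $w$ of the vector from $p$ to $q$. They depend only on the segment, and semialgebraically. We may assume that $\mathbf a$, $\mathbf w$ and $(\mathbf a,\mathbf w)$ are smooth of constant rank.

Let $[p,q]$ be generic in a flat, and move its endpoints within $Q_T$. The new segment lies in a $k$-dimensional flat strip parallel to $T$, which must agree near the segment with every flat through it. If $T$ is parallel to $W$, the strip meets $S$ in the direction of $W$, so $\mathbf w$ is unchanged by moves in the cross section of $P(W)$. If $T$ is orthogonal to $W$, the strip meets $S$ orthogonally to $\ell$, by Lemma~\ref{Y}. So $\mathbf a$ is unchanged by moves in the cross section of $P(\ell)$. The same holds for moves along $W$.

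Since $N_p=0$ and $N_q=0$, the kernels of $d\mathbf a$ and $d\mathbf w$ span the tangent space of $\U$ at a dense set of points. So the rank of $(\mathbf a,\mathbf w)$ is the sum of the two ranks. Locally its image is open in the product of the two image manifolds. As $\mathbf a\perp\mathbf w$, these manifolds span orthogonal subspaces $V_1$ and $V_2$. They are complementary, because $\mathbf a+\mathbf w=-\frac12\nabla_p\,d^2$ is an open map.

If $p$ moves in one of the convex cross sections above, the component which varies is minus the gradient of half the squared distance within the cross section. Its values span the tangent space of that cross section. So the cross sections of the first kind are tangent to $V_1$, and those of the second kind to $V_2$. Together they span everything, which gives the last assertion. These spans are the same at all points of the flat in the end cell, so the assertion holds for non-generic members too.
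\end{proof}

\begin{lem}\label{nice}
After shrinking $\U$, each member $[p,q]$ has the following two properties.
\begin{enumerate}
\item It lies in a flat such that $P(\ell)$ contains balls about $p$ and $q$ in $p+V_2$ and $q+V_2$, of radius larger than the diameter of $\U$. Every member with endpoints in these balls lies in a flat contained in $P(\ell)$.
\item The same holds, for a possibly different flat, with $P(W)$ and $V_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Take any flat through $[p,q]$. Let $[p',q']$ be a member whose endpoints are interior to the slices $P(\ell)\cap(p+V_2)$ and $P(\ell)\cap(q+V_2)$. A flat through $[p',q']$ is tangent to the direction of $\ell$, which lies in $V_1$. By Lemma~\ref{linear} it lies in $P(\ell)$ near both endpoints, hence near the segment. By Lemma~\ref{ext}, some flat through $[p',q']$ contains a line parallel to $\ell$.

Let $Z_j$ be the closed set of members lying in a flat for which $P(\ell)$ contains the $1/j$-balls of both slices. By the first paragraph and Lemma~\ref{linear}, $\bigcup Z_j$ contains a dense open subset of each fiber $\U\cap((p+V_2)\times(q+V_2))$. By the Kuratowski--Ulam theorem, some $Z_j$ has interior points. This gives (1), and (2) is proved in the same way.
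\end{proof}

\subsection{Moving rays between flats}
\begin{lem}\label{move}
Let $F$ be any flat through $[p,q]\in\U$, and let $[p,q']\in\U$. If $q'-q\in V_2$, the ray of $F$ from $p$ in direction $a$ lies in a flat through the initial part of $[p,q']$. If $q'-q\in V_1$, the same holds for the ray in direction $w$.
\end{lem}
\begin{proof}
We prove the first statement. For the second, exchange $a$ with $w$, $V_2$ with $V_1$, and $P(\ell)$ with $P(W)$.

Let $\ell$ and $\ell_0$ be the lines through $p$ in direction $a$, in $F$ and in the flat of Lemma~\ref{nice}(1). By Proposition~\ref{walls} they agree for length $3L$. Let $p'$ tend to $p$ along a segment from an interior point of $P(\ell)\cap(p+V_2)$. Take a flat $F_0\subset P(\ell_0)$ through $[p',q']$, with parametrization $f$. Near $p'$ it also lies in $P(\ell)$. Let $f'$ parametrize the union of the lines parallel to $\ell$ through the points of $F_0$ near $p'$. If $p'$ is close to $p$, convexity shows that $f=f'$ near the segment $J$ of length $2L$ from $p'$ in direction $a$. Moving $p'$ slightly in $F_0$, we may assume that $J$ lies in no cell hyperplane. We take $p'$ as the origin, and let $w$ refer to the segment $[p',q']$.

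For small $\delta>0$ apply Lemma~\ref{splice} to the segments $c$ and $c'$ ending at
\[y=-\delta^{-2}(a-\delta w)\qquad\text{and}\qquad y'=\delta^{-1/2}(a-\delta w).\]
Each cell hyperplane at a point of $J$ separates $y$ from $y'$, so it cannot support both $D$ and $D'$. Hence $J\subset D$.

Suppose $D$ does not contain the initial part of $[p',q']$. Then it lies behind a cell hyperplane crossed by that part, with forward normal $\nu$. By \eqref{L} and $J\subset D$, we have $\ip\nu a\leq0$. If equality holds, then $\ip\nu w>0$. In either case $\ip\nu y\to+\infty$ as $\delta\to0$, contradicting $c\subset D$.

So there is a flat through the initial part of $[p',q']$ which contains $f'(c')$. Let first $\delta\to0$ and then $p'\to p$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{B}]
Fix $p$, and let $q=(q_1,q_2)$ range over a small product neighborhood with respect to $V_1\oplus V_2$. Let $\ell_q$ and $W_q$ be the copies through $p$ of the line and the hyperplane in Lemma~\ref{nice}(1) and (2). For every flat through $[p,q]$, complete its ray from $p$ in direction $a$ to a line by the opposite ray of $\ell_q$. Call the resulting lines \emph{$A$-lines}. Complete its ray in direction $w$ by the opposite ray in $W_q$ to obtain the \emph{$B$-lines}.

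Let $A$ come from $q$ and $B$ from $\tilde q$. Put $q'=(q_1,\tilde q_2)$. By Lemmas~\ref{nice} and~\ref{move}, each of the four rays of $A$ and $B$ lies in a flat through the initial part of $[p,q']$, and so does $W_{\tilde q}$. By Corollary~\ref{mix}, $A$ and $B$ span a plane $A\times B$, and $A$ lies in the cross section of $P(W_{\tilde q})$. The plane contains a core. Hence, near the plane, $P(A\times B)$ is contained in the flat $A\times W_{\tilde q}$.

Let $Y_1$ and $Y_2$ be the unions of all $A$-lines and of all $B$-lines, with the metrics induced from $X$. For $s\in A$ and $t\in B$, let $\Phi(s,t)$ be the corresponding point of $A\times B$. It is both the translate of $s$ along $B$ and the translate of $t$ along $A$. So $\Phi:Y_1\times Y_2\to X$ is well defined, and isometric in each variable.

At $y=\Phi(s,t)$, let $u_1\in T_yP(A)$ point to $\Phi(s,t')$ and let $u_2\in T_yP(B)$ point to $\Phi(s',t)$. The projection $\bar u_1$ of $u_1$ to $P(A\times B)$ is orthogonal to $A$. Translated along $B$ to $s$, it is therefore parallel to $W_{\tilde q}$. The translate of $u_2$ is tangent to $[s,s']$, which lies in the cross section of $P(W_{\tilde q})$. So $\ip{\bar u_1}{u_2}=0$, and Lemma~\ref{orth} gives $\angle(u_1,u_2)\geq\pi/2$. This holds at all four vertices of the quadrilateral $\Phi(\{s,s'\}\times\{t,t'\})$, which is therefore a flat rectangle. Thus $\Phi$ is an isometric embedding.

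Every forward extension $[p,x]$ of one of our segments lies in a flat, and there in the quadrant spanned by $a$ and $w$. So $x$ lies in the image of $\Phi$. By (R), this image contains a copy of $B_R(o)$ for every $R$. Base $Y_1\times Y_2$ at the centers of these copies. Balls in the factors embed into balls of $X$ about $o$, so a subsequence converges, and $X$ is the product of the limits of the factors. Every point of $Y_1$ and of $Y_2$ lies on a line. Hence both factors are non-trivial.
\end{proof}

\end{document}
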